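# On the Accumulation of False Deviations from General Relativity in Catalogs of Binary Black Holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Templates that omit higher-order modes can make a binary black hole appear to violate General Relativity. Waveform errors can also add up over a catalog, in the worst case after $N\propto\epsilon^{-2}$ events, where $\epsilon$ is the fractional amplitude of the error. We show that omitted modes with azimuthal number $m\neq2$ never realize this worst case. For dominant-mode templates we bound the false-violation probability of every parametrized test, with any priors and any rule for combining events, without the linear-signal approximation. If the omitted modes have signal-to-noise ratios $s_i$, they change this probability by at most $(\sum_i s_i^4/8)^{1/2}$. For sources uniform in volume the change is at most $1.27\,\Lambda^{2/3}$, where $\Lambda$ is the expected number of mergers with $s_i>1$. The exponent is optimal, and the constant is optimal to within a factor of two. Excess false violations therefore require $N\propto\epsilon^{-3}$ events, or $N\propto\epsilon^{-4}$ if loud events are set aside. A weaker bound holds for templates that already contain higher modes. In the linear-signal approximation, the coherent bias left by the $m=2$ modes is a selection effect, which we compute.

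## I. Introduction

Parametrized tests of General Relativity (GR) compare gravitational-wave signals with templates containing free deviations from the theory. Pang, Calderón Bustillo, Wang and Li [1] showed by simulation that these deviations can absorb higher-order modes missing from the templates. For asymmetric, edge-on binaries they found false violations above $5\sigma$, and they estimated that one could occur as often as once per year. Later work has mapped such single-event biases for inspiral tests [2] and for the ringdown, where their sign depends on the relative phase of the modes [3]. Reference [4] reviews the subject.

Tests of GR now combine many events [5,6], so the relevant question is how soon a *catalog* produces a false violation. Moore et al. [7] studied two extremes in the linear-signal approximation. Errors of a common sign overwhelm a joint-likelihood test once $N\rho^2\mathcal M$ exceeds a threshold, where $\rho$ is the signal-to-noise ratio (SNR) and $\mathcal M\sim\epsilon^2$ is the mismatch. Errors of random sign do not accumulate in that test. They left open which case describes real errors once selection effects are included. Hu and Veitch [8] found accumulation in simulations with an error in the dominant mode, and found loud events especially vulnerable. Earlier, Vallisneri [9] showed that the loudest event reveals a waveform difference after $N\propto\mathcal M^{-3/2}$ detections, and found numerically that pooling Bayes factors gains only a factor of a few.

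These results concern particular statistics. A bound valid for all statistics follows from the indistinguishability criterion [10], which for a catalog requires $\sum_i s_i^2\ll1$. In this work we replace it, for omitted modes with $m\ne2$, by $\sum_i s_i^4\ll1$. It follows that the loudest-event scaling is the worst that any combination of events can produce. The main tool is an exact comparison between Gaussian mixtures. All results are analytic.

Sections II–V describe the signals, tests, statistical model and omitted waveform content. Section VI contains the results and their proofs, and Sec. VII discusses their scope.

## II. Gravitational waves from binary black holes

A binary with intrinsic parameters $\Xi$, distance $d_L$, inclination $\iota$ and orbital phase $\varphi$ emits
$$
h_+-ih_\times=\frac1{d_L}\sum_{\ell,m}y_{\ell m}(\cos\iota)\,e^{im\varphi}\,h_{\ell m}(t;\Xi),\tag{1}
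$$
where $y_{\ell m}e^{im\varphi}$ are the harmonics of spin weight $-2$. We collect the positive-frequency data of all detectors into one complex vector. The signal is periodic in $\varphi$, so
$$
h(\varphi)=\sum_{m\in\mathbb Z}e^{im\varphi}H_m .\tag{2}
$$
Equation (2) defines the *harmonics* $H_m$ for any binary, with all other parameters held fixed. Without precession, $H_m$ with $m>0$ collects the modes $(\ell,\pm m)$. Thus $H_2$ contains the dominant mode together with $(3,2),(4,2),\dots$. We write $\rho$ for the SNR of the dominant mode.

We assume that each source's $\varphi$ is uniform and independent of everything else. This assumption concerns the mergers that occur. It need not hold for those that are detected.

## III. Parametrized tests of General Relativity

A dominant-mode template has the form $e^{2i\varphi}g(\vec\lambda,\delta)$. Here $\vec\lambda$ denotes the other GR parameters and $\delta$ the deviations, and $g$ may be any nonlinear function of them. Multiplying the data by a constant phase is equivalent to shifting $\varphi$. With a uniform prior on $\varphi$, it therefore changes neither the posterior of $\delta$ nor any Bayes factor.

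By a *test* we mean any rule that takes the data of all sources, selects events, and decides whether to report a violation. A test is *phase invariant* if its decision is unchanged when each event's network data are multiplied by an arbitrary phase. Dominant-mode analyses of events selected by a phase-maximized search have this property. It holds whether they multiply likelihoods, multiply Bayes factors, use hierarchical inference [5], or report the most discrepant event.

## IV. Statistical inference

We use the network inner products
$$
\langle a,b\rangle=4\sum_I\int\frac{a_I^*\,b_I}{S_I(f)}\,df,\qquad (a|b)=\mathrm{Re}\,\langle a,b\rangle,\qquad |a|^2=(a|a).\tag{3}
$$
The noise $n$ is stationary, Gaussian and independent between sources, and there are finitely many frequency bins. Then $n$ is a standard Gaussian vector for $(\cdot|\cdot)$, and $e^{i\chi}n$ has the same distribution for every $\chi$.

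GR is assumed to be correct. Let $P_1$ be the probability that a test reports a violation. Let $P_0$ be the same probability when the omitted harmonics under study are deleted from every signal. If the templates describe the remainder exactly, $P_0$ is the ordinary false-alarm probability, including any finite-SNR bias [11]. We want to bound $P_1$ and
$$
\Delta=|P_1-P_0| .
$$
We will use Pinsker's inequality: $\Delta\le\sqrt{D/2}$, where $D$ is the Kullback–Leibler divergence between the two data distributions, taken in either order. Below, $\Phi$ is the standard normal distribution function.

## V. Waveforms

We consider two cases.

* **Case A.** The test is phase invariant, and the omitted content is every harmonic with $m\ne2$. Multiplying the data by $e^{-2i\varphi}$ changes neither the decision nor the noise distribution. We may therefore take the signal to be $H_2+r$, with $r=\sum_{m\neq2}e^{i(m-2)\varphi}H_m$.
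* **Case B.** The test is arbitrary, and the omitted content is every odd harmonic. Given $\varphi$ modulo $\pi$, the even harmonics are fixed and the sum $r$ of the odd ones has a random sign.

In both cases the data are a fixed vector plus $r+n$, where
$$
\mathbb E\,r=0,\qquad |r|\le s\equiv\max_\varphi|r| .\tag{4}
$$
We call $s$ the SNR of the omitted modes and set $\epsilon=s/\rho$. The injections of Ref. [1] add the $(2,1)$, $(3,3)$, $(4,4)$ and $(5,5)$ modes to the dominant one, so they fall under Case A.

## VI. Results

### A. A First Example

Let $H$ and $U$ be orthonormal for $\langle\cdot,\cdot\rangle$. Take the templates $\rho e^{2i\varphi}(H+\delta U)$ and the signal $\rho e^{2i\varphi}H+se^{im\varphi}U$, with $s=\epsilon\rho$. The omitted mode then points along the deviation.

For data $d$, put $p=\langle H,d\rangle$ and $q=\langle U,d\rangle$. The log-likelihood maximized over $\rho$ and $\varphi$ is $|p+\delta q|^2/[2(1+\delta^2)]$, up to a constant. Its derivative at $\delta=0$ is $|p|Z$, where
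$$
Z=\frac{\mathrm{Re}(qp^*)}{|p|}=s\cos\theta+\mathcal N(0,1),\qquad \theta=(m-2)\varphi-\arg(pe^{-2i\varphi}).\tag{5}
$$
The distribution of $pe^{-2i\varphi}$ does not depend on $\varphi$. Hence, for $m\ne2$, the angle $\theta$ is uniform and independent of $|p|$.

The normalized score statistics for a common deviation and for a hierarchical spread of deviations are
$$
Z_{\rm joint}=\frac{\sum_i|p_i|Z_i}{(\sum_i|p_i|^2)^{1/2}},\qquad
Z_{\rm hier}=\frac{\sum_i|p_i|^2(Z_i^2-1)}{(2\sum_i|p_i|^4)^{1/2}} .
$$
For loud events $|p_i|\simeq\rho_i$. If $m=2$, then $\cos\theta\simeq1$ and $Z_{\rm joint}$ is shifted by $(\sum s_i^2)^{1/2}$, which is the worst case of Ref. [7]. If $m\neq2$, the mean of $Z_{\rm joint}$ is exactly zero, while $Z_{\rm hier}$ is shifted by about $(\sum s_i^4/8)^{1/2}$. We now show that this fourth-power sum controls every test.

### B. Predicting False Violations

Subtract the fixed part of the signal from the data. The likelihood ratio for the presence of $r$ is then
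$$
L(y)=\mathbb E_r\exp\left[(r|y)-\tfrac12|r|^2\right].
$$
The next lemma says that, among all errors obeying Eq. (4), a fixed waveform with a random sign is the easiest to see. Its proof adapts the comparison method for diffusions [12].

**Lemma.** *Let $r$ obey Eq. (4) and let $X$ be standard normal. For every convex $f$ on $(0,\infty)$,*
$$
\mathbb E f(L(n))\le\mathbb E f\big(e^{-s^2/2}\cosh sX\big).\tag{6}
$$

*Proof.* Assume $s>0$ and put $G(c)=f(e^{-s^2/2}c)$ for $c\ge1$. By approximation we may take $G$ smooth, convex, and affine for large $c$.

*Step 1: a bound on the diffusion coefficient.* Let $Y_t$ be standard Brownian motion in data space, and define
$$
\omega_t=\exp\left[(r|Y_t)+\tfrac t2(s^2-|r|^2)\right],\qquad C_t=\mathbb E_r\omega_t,\qquad \zeta_t=\mathbb E_r[r\,\omega_t].
$$
Then $C_0=1$ and $C_1=e^{s^2/2}L(Y_1)$. Itô's formula gives
$$
dC=\tfrac12s^2C\,dt+(\zeta|dY).
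$$
By Eq. (4), $\mathbb E_r\ln\omega_t\ge0$, so $C_t\ge1$ by Jensen's inequality.

Let $e$ be a unit vector along $\zeta_t$. The functions $\pi_\pm=1\pm(r|e)/s$ are nonnegative and have unit mean. Jensen's inequality with these weights gives
$$
C_t\pm|\zeta_t|/s=\mathbb E_r[\pi_\pm\omega_t]\ge\exp\mathbb E_r[\pi_\pm\ln\omega_t].
$$
Multiplying the two inequalities and using $\pi_++\pi_-=2$, we obtain
$$
|\zeta_t|^2\le s^2(C_t^2-1).\tag{7}
$$

*Step 2: convexity is preserved.* Define
$$
V(\tau,c)=\mathbb E\,G\big(\cosh(\xi+\sqrt\tau X)\big),\qquad c=\cosh\xi .
$$
The right side is smooth and even in $\xi$, so $V$ is smooth for $c\ge1$. The heat equation in $\xi$ becomes
$$
V_\tau=\tfrac12\left[(c^2-1)V_{cc}+cV_c\right].\tag{8}
$$
Differentiating under the expectation and folding the integral onto $y>0$ gives, for $\xi,\tau>0$,
$$
V_c=e^{\tau/2}\int_0^\infty G'(\cosh y)\,k_\xi(y)\,dy,\qquad k_\xi(y)\propto e^{-y^2/2\tau}\sinh y\,\sinh(\xi y/\tau).
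$$
Here $k_\xi$ is a probability density, as the case $G'=1$ shows. For $\xi'>\xi$, the ratio $k_{\xi'}/k_\xi$ increases with $y$, because $x\coth x$ is increasing. Since $G'$ is bounded and nondecreasing, $V_c$ is bounded and nondecreasing in $c$. Thus $V_{cc}\ge0$.

*Step 3: comparison.* By Itô's formula and Eq. (8), the drift of $V(s^2(1-t),C_t)$ is
$$
\tfrac12\left[|\zeta_t|^2-s^2(C_t^2-1)\right]V_{cc}\le0 .
$$
The stochastic integral has zero mean, because $V_c$ is bounded and $|\zeta_t|\le sC_t$ has bounded second moment. Hence $\mathbb EG(C_1)\le V(s^2,1)=\mathbb EG(\cosh sX)$. ∎

For given $s_1,s_2,\dots$ and independent standard normal $X_i$, define
$$
L_*=\prod_ie^{-s_i^2/2}\cosh(s_iX_i),\qquad B(\alpha)=\mathbb E\left[L_*\mathbf 1\{L_*>\kappa_\alpha\}\right],
$$
where $\kappa_\alpha$ is fixed by $\Pr(L_*>\kappa_\alpha)=\alpha$. We assume that some $s_i>0$.

**Theorem 1.** *Fix all source parameters except the orbital phases. In Case A or Case B, every test with $P_0=\alpha$ satisfies*
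$$
P_1\le B(\alpha),\qquad \Delta\le\Big(\frac18\sum_is_i^4\Big)^{1/2}.\tag{9}
$$
*In Case B, the first bound cannot be improved for any $\alpha$ or any $s_i$.*

*Proof.* The likelihood ratio of the catalog is a product of independent factors $L_i$. Applying the lemma to one factor at a time gives, for any $\kappa\ge0$,
$$
P_1\le\kappa P_0+\mathbb E\Big(\prod_iL_i-\kappa\Big)_+\le\kappa P_0+\mathbb E(L_*-\kappa)_+ .
$$
This is linear in $P_0$, so in Case B it survives averaging over the phases modulo $\pi$. Choosing $\kappa=\kappa_\alpha$ gives the first bound.

Next take $f=-\ln$ in the lemma and use $\ln\cosh x\ge x^2/2-x^4/12$. This gives
$$
\mathbb E[-\ln L_i]\le\tfrac12s_i^2-\mathbb E\ln\cosh(s_iX)\le\tfrac14s_i^4 .
$$
Divergences add over independent sources, so Pinsker's inequality gives the second bound.

For optimality, take the example of Sec. VI A with $m=3$. As in coherent mode stacking [13], use the dominant mode as a phase reference:
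$$
\hat X=\mathrm{Re}\big[q\,e^{-3i(\arg p)/2}\big].\tag{10}
$$
The choice of branch affects only the sign of $\hat X$. Without the omitted mode, $\hat X$ is standard normal. With it, $\hat X$ tends to $\pm s+\mathcal N(0,1)$ as $\rho\to\infty$ at fixed $s$. The level-$\alpha$ test based on $\prod_i\cosh(s_i\hat X_i)$ therefore has $P_1\to B(\alpha)$. ∎

The sums run over all sources, detected or not, and selection is part of the test. Selection effects are therefore included exactly.

Templates now often include some higher modes, and Sec. V extends to them as follows. In Case A, let $k$ and $r$ be the included and omitted parts of the $m\ne2$ harmonics. Phase invariance can be restored by giving the templates one free overall phase. In Case B, let $k$ and $r$ be the included and omitted odd harmonics; the test then needs no modification. In both cases $\mathbb Ek=\mathbb Er=0$. Let $a$ be an upper bound on $|k|$ and $|k+r|$.

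**Theorem 2.** *For such templates, in Case A or Case B,*
$$
\Delta\le\Big[\frac12\sum_is_i^2\min\big(\tfrac12,3a_i^2\big)\Big]^{1/2}.\tag{11}
$$

*Proof.* It suffices to show that $D\le s^2\min(\frac12,3a^2)$ for one source. Joint convexity of the divergence gives $D\le\mathbb E|r|^2/2\le s^2/2$. This settles the case $a^2\ge1/6$.

For smaller $a$ we use moment matching [14]. Let $L_0$ and $L_1$ be the likelihood ratios of $k+n$ and $k+r+n$ relative to $n$. Jensen's inequality gives $L_0\ge e^{-a^2/2}$. For fixed vectors $b$ and $b'$, the noise average of $e^{(b|n)-|b|^2/2}e^{(b'|n)-|b'|^2/2}$ is $e^{(b|b')}$. Expanding this exponential,
$$
\mathbb E(L_1-L_0)^2=\sum_{j\ge1}\frac1{j!}\left|\mathbb E\left[(k+r)^{\otimes j}-k^{\otimes j}\right]\right|^2 .
$$
The $j=1$ term vanishes. By telescoping, each remaining norm is at most $ja^{j-1}s$. Therefore
$$
D\le\mathbb E\frac{(L_1-L_0)^2}{L_0}\le s^2e^{a^2/2}\left[(1+a^2)e^{a^2}-1\right].
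$$
The right side divided by $s^2a^2$ increases with $a$, and it is below $2.5$ at $a^2=1/6$. ∎

Thus an event contributes at the worst-case order $s^2$ only if its included or omitted higher modes have an SNR of order one or more.

### C. Landscape of False Violations

The omitted modes with $m=2$ are not covered by these theorems. To study them, we use the linear-signal approximation [15] in this subsection.

Let $u$ be the derivative of the template with respect to a deviation $\delta$ common to all events, projected orthogonally to the derivatives with respect to the GR parameters. To first order in the omitted signal $\delta h$, the joint-likelihood estimate of $\delta$ converges to
$$
\delta_{\rm sys}=\frac{\sum_i(u_i|\delta h_i)}{\sum_i(u_i|u_i)} .\tag{12}
$$
At this order, events may be selected by the SNR of the modelled signal.

Consider non-precessing binaries, dominant-mode templates, and detectors with proportional noise curves. We use the convention that modes with $m>0$ have only positive frequencies. Equatorial symmetry, $h_{\ell,-m}=(-1)^\ell h_{\ell m}^*$, makes the response of detector $I$ to the pair $(\ell,\pm m)$ equal to $F^I_{\ell m}h_{\ell m}(f)e^{-2\pi ift_I}/d_L$, where
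$$
F^I_{\ell m}=e^{im\varphi}\left[A_I\,y_{\ell m}(\mu)+A_I^*\,y_{\ell m}(-\mu)\right].\tag{13}
$$
Here $t_I$ is the arrival time, $\mu=\cos\iota$, and $A_I=(F^I_++iF^I_\times)/2$ absorbs the detector's noise level.

Let $v(f)$ be the part of $\partial_\delta h_{22}$ orthogonal to $h_{22}$, $ih_{22}$, $ifh_{22}$ and $\partial_\Xi h_{22}$. Define
$$
\gamma_\ell=\frac{(v|h_{\ell2})}{(v|v)},\qquad w^2=F_{22}^\dagger F_{22}.
$$

**Proposition.** *For isotropically oriented sources,*
$$
\delta_{\rm sys}=\sum_{\ell\ge3}c_\ell\,\bar\gamma_\ell ,\tag{14}
$$
*where the bar is an average weighted by the information $(u|u)$. In a catalog containing all mergers in a given volume, every $c_\ell$ vanishes. In an SNR-limited catalog of sources uniform in Euclidean volume,*
$$
c_\ell=\frac{\langle w\,F_{22}^\dagger F_{\ell2}\rangle}{\langle w^3\rangle},
$$
*where the brackets average over orientation and sky position.*

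*Proof.* In each detector, the derivative with respect to any extrinsic parameter is a complex multiple of $F_{22}^Ih_{22}$ plus a real multiple of $ifF_{22}^Ih_{22}$. Hence the vector $F^I_{22}\,v\,e^{-2\pi ift_I}/d_L$ is orthogonal to all GR derivatives. It differs from the $\delta$ derivative by a combination of the distance, phase, time and $\Xi$ derivatives, so it equals $u$. Thus
$$
(u|u)=\frac{w^2(v|v)}{d_L^2},\qquad (u|\delta h)=\frac1{d_L^2}\,\mathrm{Re}\sum_{\ell,m}F_{22}^\dagger F_{\ell m}\,\langle v,h_{\ell m}\rangle .
$$
Since $w$ is independent of $\varphi$, the phase average removes all terms with $m\ne2$.

For $m=2$, the terms containing $\sum_IA_I^2$ or its conjugate rotate with four times the polarization angle. In a complete catalog they average to zero. The remaining terms vanish because $\int_{-1}^1y_{22}y_{\ell2}\,d\mu=0$.

In an SNR-limited catalog, the volume element cancels $d_L^{-2}$. The radial integral then gives the horizon distance, which is proportional to $w$. This yields the stated $c_\ell$. It is real because $w$ depends only on the real part of $\sum_IA_I^2$, while $\mathrm{Im}\,F_{22}^\dagger F_{\ell2}$ is proportional to its imaginary part. ∎

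For a network equally sensitive to both polarizations, $\sum_IA_I^2=0$. We have $y_{22}\propto(1+\mu)^2$ and $y_{32}/y_{22}=\sqrt{7/5}\,(3\mu-2)$. With $Q=1+6\mu^2+\mu^4$,
$$
c_3=\sqrt{\frac75}\;\frac{\int_0^1(10\mu^4-2)\,Q^{1/2}\,d\mu}{\int_0^1Q^{3/2}\,d\mu}\approx0.25 .\tag{15}
$$
The numerator is strictly positive, because $10\mu^4-2$ has zero mean and both factors increase with $\mu$.

The modes that endanger single events and joint-likelihood catalogs are therefore different. Those studied in Ref. [1] cause large biases for edge-on sources but leave no first-order catalog bias. The $(3,2)$ mode, absent from those injections, leaves one whenever $\bar\gamma_3\ne0$, because detectors favor face-on sources.

### D. Rate of False Violations of GR

Let the mergers during an observing run form a Poisson process with finite mean. Let $\Lambda$ be any number such that
$$
\mathbb E\,\#\{i:s_i>x\}\le\Lambda/x^3\qquad\text{for all }x>0 .\tag{16}
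$$
For sources uniform in Euclidean volume, with $N$ expected above a threshold $\rho_0$, we may take
$$
\Lambda=N\rho_0^3\langle\epsilon^3\rangle .
$$
This is the expected number of mergers with $s>1$. Only the inequality (16) is needed, so cosmological populations are also covered. The probabilities $P_0$ and $P_1$ now include an average over catalogs.

**Theorem 3.** *In Case A or Case B of Sec. V, every test with $P_0=\alpha$ satisfies*
$$
\Delta\le1.27\,\Lambda^{2/3},\qquad P_1\le1-e^{-\Lambda/8}+\sqrt\alpha\,e^{2\Lambda}.\tag{17}
$$
*Conversely, consider the example of Sec. VI A with $m=3$ and sources uniform in volume, in the limit $\epsilon\to0$ at fixed $\Lambda$.*

1. *At any level $0<\alpha<1$, a phase-invariant parametrized test has $P_1\to1$ as $\Lambda\to\infty$.*
2. *For small $\Lambda$, such a test attains $\Delta\ge0.32\,\Lambda^{2/3}$, and a Case B test attains $\Delta\ge0.64\,\Lambda^{2/3}$.*

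*Proof.* Order the $s_j$ from largest to smallest. By Eq. (16), they can be coupled to the arrival times $T_j$ of a unit-rate Poisson process so that
$$
s_j\le\sigma_j\equiv(\Lambda/T_j)^{1/3}.
$$
By Campbell's formula, $S=\sum_jT_j^{-4/3}$ has Laplace transform $\mathbb Ee^{-tS}=\exp[-\Gamma(\tfrac14)t^{3/4}]$. Hence
$$
\mathbb E\sqrt S=\frac1{2\sqrt\pi}\int_0^\infty\frac{1-\mathbb Ee^{-tS}}{t^{3/2}}\,dt=\frac{\Gamma(\frac14)^{2/3}\,\Gamma(\frac13)}{\sqrt\pi}<3.57 .
$$
Averaging Eq. (9) gives $\Delta\le\Lambda^{2/3}\,\mathbb E\sqrt{S/8}$, which proves the first bound.

For the second bound, the event $\sigma_1>2$ has probability $1-e^{-\Lambda/8}$. The lemma with $f(x)=x^2$ gives $\mathbb EL_j^2\le\cosh s_j^2$. By the Cauchy–Schwarz inequality, the contribution of $\sigma_1\le2$ to $P_1$ is at most
$$
\Big(\alpha\,\mathbb E\Big[\mathbf 1\{\sigma_1\le2\}\prod_j\cosh\sigma_j^2\Big]\Big)^{1/2}=\sqrt\alpha\,e^{\Lambda(J-1/8)/2}.
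$$
Campbell's formula gives the constant
$$
J=\int_0^2\frac{3(\cosh x^2-1)}{x^4}\,dx=\sum_{j\ge1}\frac{3\cdot2^{4j-3}}{(4j-3)(2j)!}<4.1 ,
$$
so the exponent is less than $2\Lambda$.

For the converse, take the sources with $\rho>\rho_0$. Select the event with the largest $|p|$, and report a violation if its $|Z|$ exceeds $\nu$. Noise changes all the $|p_i|$ by $O(\sqrt{\ln N})$ in probability, while the largest SNRs are of order $1/\epsilon\propto N^{1/3}$. The nearest source is therefore selected with probability tending to one. By Eq. (5),
$$
P_0\to\Psi_\nu(0),\qquad P_1\to\mathbb E\,\Psi_\nu(\sigma_1\cos\theta),\qquad \Psi_\nu(x)\equiv\Phi(x-\nu)+\Phi(-x-\nu).
$$
The limit of $P_1$ tends to one as $\Lambda\to\infty$.

For small $\Lambda$, note that $[\Psi_\nu(x)-\Psi_\nu(0)]/x^2$ is bounded and tends to $\nu\Phi'(\nu)$ as $x\to0$. Also $\mathbb ET_1^{-2/3}=\Gamma(\frac13)$. Dominated convergence gives
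$$
\Delta\sim\tfrac12\,\nu\,\Phi'(\nu)\,\Gamma(\tfrac13)\,\Lambda^{2/3},
$$
and the coefficient is $0.324$ at $\nu=1$. Replacing $Z$ by the statistic (10) removes $\cos\theta$ and doubles the coefficient. ∎

The catalog size at which these modes first cause false violations is thus
$$
N\sim\frac1{\rho_0^3\langle\epsilon^3\rangle},\tag{18}
$$
compared with $1/(\rho_0^2\langle\epsilon^2\rangle)$ for a coherent error. As an illustration, take $\epsilon=0.005$, $\rho_0=10$ and $N=3300$. A coherent error of this size gives $\sum s_i^2\approx3N\epsilon^2\rho_0^2\approx25$ over the detected events, enough for a $5\sigma$ violation. For omitted modes with $m\ne2$, we have $\Lambda\approx0.41$. Equation (17) then limits the probability of a violation to less than $6\%$ for every phase-invariant $5\sigma$ test.

**Setting loud events aside.** Suppose that a test uses only events whose observed SNR lies below a cut. Fix $s_c$, and suppose that the expected number of sources with $s>s_c$ passing the cut is at most $\beta$, with or without the omitted modes. Removing those sources changes each of $P_0$ and $P_1$ by at most $\beta$. For the others, Eq. (16) gives
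$$
\mathbb E\sum_{s_i\le s_c}s_i^4\le\int_0^{s_c}4x^3\,\frac{\Lambda}{x^3}\,dx=4\Lambda s_c .
$$
Theorem 1 and Jensen's inequality now give
$$
\Delta\le\sqrt{\Lambda s_c/2}+2\beta .\tag{19}
$$
For fixed $\epsilon$, choose $s_c=\epsilon\rho_c$ with $\rho_c$ well above the cut. A source then contributes to $\beta$ only through a large downward noise fluctuation. While $\beta$ remains negligible, the test is safe until $N\sim1/(\epsilon^4\rho_0^3\rho_c)$. In a Euclidean population, a cut at $\rho_{\rm cut}$ loses only the fraction $\rho_0/\rho_{\rm cut}$ of the information on a common deviation.

**Templates with higher modes.** Write $a=\eta\rho$ and integrate Eq. (11) over the density $3N\rho_0^3\rho^{-4}\,d\rho$. Since $\int_0^\infty3\min(\frac12,3a^2)\,a^{-2}da=3\sqrt6$, we find
$$
\Delta\le1.92\left(N\rho_0^3\langle\epsilon^2\eta\rangle\right)^{1/2}.\tag{20}
$$
This interpolates between the $\epsilon^{-3}$ scaling at $\eta\sim\epsilon$ and the coherent $\epsilon^{-2}$ scaling at $\eta\sim1$.

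**Single events.** The rate simulated in Ref. [1] has a closed form in the linear-signal approximation. There the significance is $b\rho+\mathcal N(0,1)$, with $b$ independent of distance. Set $x_0=|b|\rho_0$ and
$$
R(x)=\Psi_\nu(x)-\Psi_\nu(0)-\nu\Phi'(\nu)x^2=O(x^4).
$$
For sources uniform in Euclidean volume, the fraction of detections beyond $\nu\sigma$ is
$$
3x_0^3\int_{x_0}^\infty\frac{\Psi_\nu(x)}{x^4}\,dx=\Psi_\nu(0)+3\nu\Phi'(\nu)x_0^2+K(\nu)x_0^3+O(x_0^4),\tag{21}
$$
where $K(\nu)=3\int_0^\infty x^{-4}R(x)\,dx$. Three integrations by parts give $K=\frac12I''(\nu)$, with
$$
I(\nu)=\int_0^\infty\left[\Phi'(x-\nu)-\Phi'(x+\nu)\right]\frac{dx}x .
$$
Differentiation shows that $I'=1-\nu I$, and $I(0)=0$. Therefore
$$
K(\nu)=\frac12\left[(\nu^2-1)\,e^{-\nu^2/2}\int_0^\nu e^{t^2/2}dt-\nu\right]=\frac1{\nu^3}+\frac6{\nu^5}+\cdots,\tag{22}
$$
and $K(5)\approx0.011$. When the cubic term dominates, about one false $5\sigma$ event is expected for every ninety sources whose bias exceeds $1\sigma$. Raising the threshold suppresses this rate only as $\nu^{-3}$.

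## VII. Conclusions

Reference [1] established that omitted higher modes can mimic a violation of GR in one event. We have determined how quickly they can do so in a catalog. For dominant-mode templates and omitted harmonics with $m\ne2$, no phase-invariant test is appreciably affected while $\Lambda\ll1$. Once $\Lambda\gg1$, a parametrized test can be fooled with probability close to one. The accuracy requirement for these modes is therefore $\mathcal M\propto N^{-2/3}$ instead of $N^{-1}$, and it relaxes to $N^{-1/2}$ when loud events are set aside.

The theorems assume Gaussian noise and non-overlapping signals, and their gain over the quadratic criterion is substantial only when the omitted modes of a typical detection have SNR well below one. For templates that contain higher modes we have only Theorem 2, whose gain requires the included modes to be weak as well. Errors in the dominant harmonic are not bounded by any of the theorems. Such errors can accumulate coherently [7,8], and errors in modes already present in the templates can outweigh the omitted ones [16].

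Equations (14) and (21) rely on the linear-signal approximation. We have not evaluated $\Lambda$ or $\bar\gamma_\ell$ for a specific waveform model and population, so we do not revise the figure of one false event per year in Ref. [1]. Those evaluations need only waveform overlaps, with no parameter-estimation runs.
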